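\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in,centering]{geometry}
\usepackage{hyperref}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\title[Exceptional cycles over graded skew-gentle algebras]
{Exceptional cycles for perfect complexes \\ over graded skew-gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all exceptional cycles in the perfect derived category of a finite-dimensional graded skew-gentle algebra over an arbitrary field. Outside the Dynkin types $A_3$ and $D_4$ they form three families, which are read off from the orbifold surface of the algebra. Each boundary component gives one cycle. Each simple arc between two orbifold points gives two $2$-cycles. Each simple closed curve of winding number zero, not encircling a single puncture, gives a one-parameter family of $1$-cycles. This extends a theorem of Guo and Zhang on gentle algebras, and includes the $1$-cycles not covered by that theorem. The proof does not use the classification of indecomposable objects. We also determine, in a general triangulated category with Serre functor, when an object of an exceptional cycle can fail to be at the mouth.
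\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{} N. Broomhead, D. Pauksztello and D. Ploog \cite{BPP} introduced exceptional cycles as a source of autoequivalences of triangulated categories. The cycles of length one are the spherical objects. For a gentle algebra over an algebraically closed field, P. Guo and P. Zhang \cite[Theorem 1.4]{GZ1} proved that, outside the types $A_1$ and $A_3$, the exceptional cycles of string complexes are the mouths of the characteristic components. They did not decide which band complexes are exceptional $1$-cycles. That question can now be approached through the surface models of \cite{HKK} and \cite{OPS}: S. Opper \cite{O} observed that spherical objects are represented by simple curves, and P. Bodin \cite{Bod} studied the spherical band objects of simple closed curves of winding number zero.

Skew-gentle algebras, due to C. Geiss and J. A. de la Pe\~na \cite{GP}, contain the gentle algebras and the path algebras of types $D$ and $\widetilde D$. Their indecomposable complexes are classified in \cite{BMM} and \cite{BD}, and described on orbifolds in \cite{LSV} and \cite{Am}. Y. Qiu, C. Zhang and Y. Zhou \cite{QZZ} treated the graded case and computed the morphisms between arc objects. We know of no classification of exceptional cycles for these algebras beyond the gentle ones and the hereditary ones \cite{GZ2}.

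This paper gives such a classification, for every grading and every field. In particular we allow characteristic $2$, where the usual reduction to gentle algebras by skew group algebras is not available.

\subsection{} Throughout, $k$ is a field and $\mathcal T$ is a $k$-linear Hom-finite Krull--Schmidt triangulated category with Serre functor $S$. It has Auslander--Reiten triangles, with $\tau=S[-1]$ (\cite[Theorem I.2.4]{RV}). An indecomposable object is {\it at the mouth} if the Auslander--Reiten triangle ending at it has indecomposable middle term. We call $\mathcal T$ {\it semisimple} if all non-zero morphisms between indecomposable objects are invertible. Put
$$\Hom^\bullet(X,Y)=\bigoplus_i\Hom(X,Y[i])[-i],\qquad \hom(X,Y)=\dim_k\Hom^\bullet(X,Y).$$
The first result removes the ``homotopy-like'' hypothesis from \cite[Theorem 1.1]{GZ1}, and treats $2$-cycles as well.

\begin{Thm}\label{mouth} Assume that $\mathcal T$ is indecomposable and not semisimple. Let $E$ be an object in an exceptional $n$-cycle.

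$(1)$ \ The object $E$ is indecomposable. If $n\ne2$, it is at the mouth.

$(2)$ \ Assume that $n=2$, that $E$ is not at the mouth, and that $\hom(X,Y)<\infty$ for all $X,Y\in\mathcal T$. Then the Auslander--Reiten triangle ending at $E$ has middle term $Z_1\oplus Z_2$, where $Z_1,Z_2$ are mutually orthogonal exceptional objects, and $\mathcal T$ is generated by the exceptional sequence $(Z_1,Z_2,E)$.
\end{Thm}

Case $(2)$ occurs in $\mathcal D^b(kA_3)$. The proof is given in Section 3.

\subsection{} Throughout, $A\ne k$ is an indecomposable finite-dimensional graded skew-gentle $k$-algebra, regarded as a dg algebra with zero differential, and $\per A$ is its perfect derived category. For ungraded $A$ this is $K^b({\rm proj}\,A)$.

To $A$ one attaches a compact oriented surface $\Sigma$ with two kinds of interior {\it marked points}, the {\it punctures} and the {\it orbifold points}. The number $s$ of orbifold points is the number of special vertices, so that $s=0$ in the gentle case. The boundary is divided into {\it free sides}, indexed by a finite set $M$. We write $\rho v$ for the free side following $v$. Each $v\in M$ gives an object $B_v$ of $\per A$.

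An {\it arc} is a simple path joining two distinct orbifold points. A {\it loop} is a simple closed curve which does not bound a disc with at most one marked point. Both lie in the interior of $\Sigma$, avoid the marked points except at their ends, and are taken up to isotopy. A loop is {\it doubled} if it bounds a disc containing two orbifold points and no other marked point. We fix an orientation of each arc and each loop.

An arc $\gamma$, with a {\it tag} $0$ or $1$ at each end, gives objects $X(\gamma,00),\dots,X(\gamma,11)$. A loop $\gamma$ with winding number $\omega(\gamma)=0$ gives objects $X(\gamma,\lambda)$ for $\lambda\in k^*$. The constructions are in Subsections 2.4, 2.5 and 4.1. We call $\Sigma$ {\it small} if it is a disc without punctures and $(s,|M|)$ is $(0,4)$, $(1,2)$ or $(1,3)$. The main result is as follows, where $\approx$ means equality up to rotation and up to shifts of the individual terms.

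\begin{Thm}\label{main} Let $A\ne k$ be an indecomposable finite-dimensional graded skew-gentle algebra over a field $k$.

$(1)$ \ The following are exceptional cycles in $\per A$, pairwise inequivalent under $\approx$.
\begin{itemize}
\item[(a)] For each boundary component, with free sides $v,\rho v,\dots,\rho^{n-1}v$, the $n$-cycle
$$(B_v,B_{\rho v},\dots,B_{\rho^{n-1}v}).$$
\item[(b)] For each arc $\gamma$, the $2$-cycles $(X(\gamma,00),X(\gamma,11))$ and $(X(\gamma,01),X(\gamma,10))$.
\item[(c)] For each loop $\gamma$ with $\omega(\gamma)=0$ and each $\lambda\in k^*$, where $\lambda\ne1$ if $\gamma$ is doubled, the $1$-cycle $X(\gamma,\lambda)$. It is a $1$-Calabi--Yau object.
\end{itemize}

$(2)$ \ If $\Sigma$ is not small, every exceptional cycle in $\per A$ is listed in $(1)$, up to $\approx$, and all its objects are at the mouth.

$(3)$ \ If $\Sigma$ is small, there are two cases. For $(s,|M|)=(0,4)$ or $(1,2)$, one has $\per A\simeq\mathcal D^b(kA_3)$, with exactly two exceptional cycles, of lengths $4$ and $2$. For $(s,|M|)=(1,3)$, one has $\per A\simeq \mathcal D^b(kD_4)$, with exactly three exceptional cycles, all of length $3$.
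\end{Thm}

{\bf Remark.} \ Let $A$ be gentle and ungraded. Then the $B_v$ are the string complexes of forbidden threads, so (a) is the list of \cite{GZ1}. The family (b) is empty. The family (c) says that a band complex is an exceptional $1$-cycle exactly when its curve is simple and its local system has rank one, in agreement with \cite{OPS}, \cite{O} and \cite{Bod}.

A gentle algebra has only finitely many exceptional cycles of length at least two. The skew-gentle case is quite different.

\begin{Cor}\label{count} There are finitely many exceptional $2$-cycles in $\per A$, up to $\approx$, if and only if $s\le1$, or $s=2$ and $\Sigma$ is a disc without punctures. In all other cases $A$ is not derived equivalent to a finite-dimensional graded gentle algebra.
\end{Cor}

\subsection{} The proof of Theorem \ref{main} divides the objects according to their {\it boundary} $\partial X$, a graded vector space. Objects with $\partial X\ne0$ are treated in Section 4, using a triangle which computes the Serre functor. For $\partial X=0$, a dimension count turns the question into one about bricks of a matrix problem. That problem is solved in Section 5, and the proof is completed in Section 6.

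The description of complexes by gluing is a form of the category of triples of I. Burban and Yu. Drozd \cite{BD}. That the Serre functor rotates the boundary is known for gentle algebras \cite{OPS}. The induction in Section 5 is modelled on Rauzy induction \cite{Ra} and on the reduction of bunches of semichains \cite{Bon}. A related link between simple curves and generic skew-gentle modules appears in \cite{GLW}.

\section{\bf Preliminaries}

\subsection{Exceptional cycles} Write $X\sim Y$ if $X\cong Y[i]$ for some $i$. An object $E$ is {\it exceptional} if $\hom(E,E)=1$. An {\it exceptional sequence} is a sequence $(E_1,\dots,E_l)$ of exceptional objects with $\hom(E_j,E_i)=0$ for $i<j$.

\begin{Def} (\cite{BPP}) An {\it exceptional $1$-cycle} is an object $E$ such that $SE\cong E[d]$ and $\Hom^\bullet(E,E)\cong k\oplus k[-d]$ for some $d$. For $n\ge2$, an {\it exceptional $n$-cycle} is a sequence $(E_i)_{i\in\mathbb Z/n}$ of exceptional objects such that $SE_i\sim E_{i+1}$, and $\hom(E_i,E_j)=0$ for $j\ne i,i+1$.
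\end{Def}

By Serre duality, $E$ is an exceptional $1$-cycle as soon as $SE\sim E$ and $\hom(E,E)=2$. If $E$ lies in an exceptional $n$-cycle with $n\ge 2$, then
\begin{equation}\label{orbit}
\hom(E,S^jE)=\begin{cases}1,& j\equiv0,1\pmod n;\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
Thus an exceptional cycle is determined, up to $\approx$, by any one of its objects.

\begin{Lem}\label{factor} Assume that $\mathcal T$ is indecomposable.

$(1)$ \ Suppose that all $\hom(X,Y)$ are finite. Let $\mathcal D\ne0$ be the triangulated subcategory generated by an exceptional sequence. Then $\mathcal D$ is thick, and $S\mathcal D\subseteq\mathcal D$ implies $\mathcal D=\mathcal T$.

$(2)$ \ If $\End(E)$ is a division ring and $SE\cong E$, then $\mathcal T$ is semisimple.
\end{Lem}
\begin{proof} $(1)$ By \cite[Theorem 3.2]{Bo}, $\mathcal D$ is admissible. So it is thick, and every $Y$ fits in a triangle $Y'\to Y\to D\to Y'[1]$ with $D\in\mathcal D$ and $\Hom(Y',\mathcal D)=0$. If $S\mathcal D\subseteq\mathcal D$, Serre duality gives $\Hom(\mathcal D,Y')=0$ too. Hence $\mathcal D$ is a direct factor of $\mathcal T$.

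$(2)$ By Serre duality, for each non-zero $f:E\to Y$ there is $g:Y\to SE\cong E$ with $gf\ne0$, and likewise with the roles of $f$ and $g$ exchanged. Such a composite is invertible. So every non-zero morphism between a shift of $E$ and an indecomposable object is invertible. The shifts of $E$ therefore span a semisimple direct factor.
\end{proof}

\subsection{Graded skew-gentle algebras} We use the matrix description of \cite[Section 2]{BD}, in the graded form of \cite[Section 1.2]{QZZ}. The datum consists of
\begin{itemize}
\item a finite set $\Omega$ of {\it sides}, partitioned into non-empty totally ordered {\it chains} $v\in M$;
\item an involution $h\mapsto\bar h$ of $\Omega$, and a function $\nu:\Omega\to\mathbb Z$.
\end{itemize}
A side $h$ is {\it special} if $\bar h=h$, and {\it ordinary} otherwise. For a gentle algebra the chains are the permitted threads, the sides are the vertices met along them, and the involution exchanges the two occurrences of a vertex.

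Let $L_h$ be $k$ for ordinary $h$ and $k^2$ for special $h$, placed in degree $\nu(h)$. Filter $L_v=\bigoplus_{h\in v}L_h$ by $F_hL_v=\bigoplus_{l\le h}L_l$. Then $A\subseteq\prod_v\End_k(L_v)$ consists of the filtered maps $a$ whose diagonal blocks $a_h$ satisfy the following: $a_h=a_{\bar h}$ in $k$ for ordinary $h$, and $a_h$ is a diagonal matrix for special $h$.

Let $o$ be the number of ordinary pairs $\{h,\bar h\}$, and $s$ the number of special sides. Then $A=\bar A\oplus R$, where $\bar A\cong k^{o+2s}$ is the block diagonal part and $R$ is the radical. Since $A$ is indecomposable and $A\ne k$, the indecomposable projective modules are connected by non-zero homogeneous maps, and $R\neq0$. Hence $\per A$ is indecomposable and not semisimple. All $\hom(X,Y)$ in it are finite.

\subsection{Glued complexes} Let $\mathcal K$ be the homotopy category of right dg $A$-modules which are finitely generated projective as graded modules. Idempotents split in $\mathcal K$, since the closed endomorphisms of degree $0$ of an object form a finite-dimensional algebra. So $\mathcal K$ contains $\per A$, as the thick subcategory generated by $A$. For graded $A$ the inclusion may be strict; see Lemma \ref{perfect}.

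For $X\in\mathcal K$, the complex $X_v=X\otimes_AL_v$ is filtered by $F_hX_v=X\otimes_AF_hL_v$. Let $V_h$ be its subquotient at $h$. For ordinary $h$, the identification $L_h=k=L_{\bar h}$ gives an isomorphism $\phi_h:V_h\to V_{\bar h}$ of degree $\nu(\bar h)-\nu(h)$, with inverse $\phi_{\bar h}$. For special $h$, the first coordinate projection of $L_h$ gives an idempotent $\eps_h$ of $V_h$, of degree $0$.

An $A$-linear map $X\to Y$ is the same as a family of filtered maps $f_v:X_v\to Y_v$ whose induced maps $f_h$ on the subquotients commute with all $\phi_h$ and $\eps_h$. Indeed, for $X=Y=A$ this is the definition of $A$, and the general case follows by taking shifts, sums and summands. Conversely, a family of filtered complexes, with maps $\phi_h,\eps_h$ commuting with the differentials, defines an object of $\mathcal K$. To see this, split the filtrations to get a graded projective module, and regard the differentials as an endomorphism of it.

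Call $X$ {\it minimal} if the differential vanishes on each $V_h$. Cancelling invertible components of the differential shows that every object is isomorphic to a minimal one. For minimal objects, the $f_h$ depend only on the homotopy class of a closed map $f$, and $f$ is invertible if and only if all $f_h$ are.

Put $\partial_vX=H^*(X_v)$ and $\partial X=\bigoplus_v\partial_vX$. Since $\dim\partial X\equiv\sum_h\dim V_h\pmod 2$, we have
\begin{equation}\label{parity}
\dim\partial X\ \text{ odd}\quad\Longrightarrow\quad s\ge1.
\end{equation}

\subsection{The surface} For each chain $v$ take a polygon $\Pi_v$. Its sides, in counterclockwise order, are the elements of $v$ in increasing order, followed by one {\it free side}. Glue each $h$ to $\bar h$, reversing the direction; thus a special side is folded onto itself. The result is $\Sigma$. The orbifold points are the midpoints of the special sides. The punctures are the images of corners which lie in the interior.

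With its punctures removed, $\Sigma$ retracts to a connected graph with $|M|$ vertices and $o$ edges. So $o\ge|M|-1$, with equality exactly when $\Sigma$ is a disc without punctures.

\begin{Lem}\label{length} If $\per A$ is generated by an exceptional sequence of length $l$, then $l\ge|M|-1+2s$. If equality holds, $\Sigma$ is a disc without punctures.
\end{Lem}
\begin{proof} The map $K_0(\per A)\to K_0(\per\bar A)=\mathbb Z^{o+2s}$ is surjective, so $l\ge o+2s$. \end{proof}

\subsection{Normal curves and their complexes} A {\it normal system} is a disjoint union of simple closed curves and arcs which meets each polygon in {\it chords} joining two distinct non-free sides. Let $N_h$ be the number of ends of chords on $h$. We label them $(h,1),\dots,(h,N_h)$ clockwise. Then $(h,i)$ is glued to $(\bar h,N_h+1-i)$. If $h$ is special and $N_h$ is odd, the middle point is an orbifold point, at which an arc ends.

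A normal system is determined by the numbers of chords joining each pair of sides. Any such numbers occur, provided that $N_h=N_{\bar h}$ and no two of the chords are forced to cross.

We use the standard normal form for curves: {\it the connected normal systems correspond bijectively to the arcs, the loops, and the circles around single punctures.} Existence is by removal of bigons (see \cite[Section 1.2]{FM}). If a chord then joins the two halves of a special side, the innermost such chord closes up to a circle around the orbifold point, which is excluded. For uniqueness, a closed normal curve traces a cyclically reduced path in the graph dual to the glued sides. An arc is determined by the loop bounding its neighbourhood, and this loop has twice as many chords of each type. In particular, a loop is doubled if and only if all its chord numbers are even.

Let $\gamma$ be a connected normal system. We define a minimal object as follows. Give $V_h$ the basis $x_{h,1},\dots,x_{h,N_h}$, and put $X_v=\bigoplus_{h\in v}V_h$.
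\begin{itemize}
\item If a chord has the end $x$ on its larger side and $y$ on its smaller side, put $dx=(-1)^{|x|}y$ and $dy=0$.
\item For ordinary $h$, put $\phi_hx_{h,i}=x_{\bar h,N_h+1-i}$.
\item For special $h$ and $i<j$ with $i+j=N_h+1$, put $\eps_hx_{h,i}=\eps_hx_{h,j}=x_{h,j}$. On a middle point, $\eps_h$ acts as the tag $0$ or $1$.
\item If $\gamma$ is closed, multiply $d$ on one chord by $\lambda$ or $\lambda^{-1}$, according as $\gamma$ runs along it from the larger side to the smaller one or not.
\end{itemize}
The degrees of the basis vectors are chosen so that $d,\phi_h,\eps_h$ have degrees $1$, $\nu(\bar h)-\nu(h)$, $0$. This determines them up to a common shift. It is always possible for an arc. For a closed curve it is possible exactly when the {\it winding number}
$$\omega(\gamma)=\sum_{\text{chords from $h$ to $l$}}\bigl(\pm1+\nu(h)-\nu(l)\bigr)$$
is zero, where the sign is $+$ if and only if $h>l$. The resulting objects of $\mathcal K$ are $X(\gamma,00),\dots,X(\gamma,11)$ and $X(\gamma,\lambda)$. They all have zero boundary.

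\section{\bf Proof of Theorem \ref{mouth}}

{\bf Step 1.} We have $\End(E)=k$, unless $n=1$ and $d=0$. In that case $\End(E)$ has dimension $2$, and it is not semisimple. Otherwise an indecomposable summand $E'$ of $E$ has a field as endomorphism ring and maps to no other summand. Then $SE'\cong E'$, against Lemma \ref{factor}(2). So $E$ is always indecomposable, and for $n=1$ we have $\Hom^\bullet(E,E)=k\oplus ku$ with $u^2=0$.

Consider the Auslander--Reiten triangle
$$\tau E\longrightarrow Z\longrightarrow E\stackrel c\longrightarrow SE .$$
The morphism $c$ spans the socle of $\Hom(E,SE)$. It is not invertible: for $n=1$ it is a multiple of $u$, and for $n\ge2$ we apply Lemma \ref{factor}(2). Hence $Z\ne0$.

{\bf Step 2.} Let $n=1$. Composition with $c$ has rank one on $\Hom^\bullet(E,E)$, so $\hom(E,Z)=2$. An indecomposable summand $Z'$ of $Z$ admits non-zero morphisms $E[d-1]\to Z'$ and $Z'\to E$. The first gives $\Hom(E,Z'[1-d])\ne0$. By Serre duality the second gives $\Hom(E,Z'[d])\ne0$. Since $1-d\ne d$, we get $\hom(E,Z')\ge2$, and therefore $Z=Z'$.

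{\bf Step 3.} Let $n\ge2$. Now $c$ induces a bijection $\Hom^\bullet(E,E)\to\Hom^\bullet(E,SE)$, so $\hom(E,Z)=0$. Hence
$$\hom(Z,Z)=\hom(\tau E,Z)\le 1+\hom(\tau E,E).$$
By \eqref{orbit} the right side is $1$ for $n\ge3$, and $2$ for $n=2$. This proves $(1)$.

If $n=2$ and $Z$ is decomposable, then $Z=Z_1\oplus Z_2$ with $Z_1,Z_2$ exceptional and orthogonal. The exceptional sequence $(Z_1,Z_2,E)$ generates the thick closure of $E$ and $SE$, which is stable under $S$. By Lemma \ref{factor}(1) this is $\mathcal T$. \hfill$\square$

\section{\bf The Serre functor and the boundary cycles}

\subsection{The objects $B_v$} Let $B_v$ be the graded right module $L_v^*=\Hom_k(L_v,k)$. For $Y\in\per A$, adjunction gives a natural isomorphism in the derived category
\begin{equation}\label{adj}
\Hom^\bullet(Y,B_v)\cong(\partial_vY)^*.
\end{equation}

\begin{Lem}\label{res} The module $B_v$ is perfect, and $\dim\partial_wB_v=\delta_{w,v}+\delta_{w,\rho v}$ for $w\in M$.
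\end{Lem}
\begin{proof} For $h\in w$, let $B_{\ge h}\subseteq B_w$ be the submodule of forms vanishing on $L_l$ for all $l<h$. Define $B_{>h}$ similarly. Let $e_h\in\bar A$ be the projection onto $L_h+L_{\bar h}$. Taking the row $h$ of a matrix, or the sum of the two rows if $h$ is special, gives an exact sequence
$$0\longrightarrow B_{>\bar h}\longrightarrow e_hA\longrightarrow B_{\ge h}\longrightarrow0,$$
up to shifts of the grading.

Put $h_0=\min v$, and let $h_{i+1}$ be the successor of $\bar h_i$ in its chain, as long as there is one. This rule is injective and never produces $h_0$, so it stops at some $h_r$. The $h_i$ are the sides crossed in turning around an end of the free side $v$. Hence $\bar h_r$ is the largest element of the chain $\rho v$ (this fixes the direction of $\rho$). We obtain a projective resolution
$$0\longrightarrow e_{h_r}A\longrightarrow\cdots\longrightarrow e_{h_0}A\longrightarrow B_v\longrightarrow0 .$$

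Tensor it with $\bigoplus_wL_w$. The terms become the two-dimensional spaces $L_{h_i}+L_{\bar h_i}$. Each differential has rank one, with only one non-zero block, from $L_{h_{i+1}}$ to $L_{\bar h_i}$. So the cohomology has dimension $2$. One class comes from $L_{h_0}$ and the other from $L_{\bar h_r}$.
\end{proof}

\subsection{The Serre functor} For $X\in\mathcal K$, let $\chi X$ have the same filtered complexes as $X$, with
$$\phi_h\ \text{ replaced by }\ -(-1)^{\nu(h)-\nu(\bar h)}\phi_h,\qquad \eps_h\ \text{ replaced by }\ 1-\eps_h.$$
Then $\chi$ is an autoequivalence with $\chi^2={\rm id}$ and $\partial_v\chi=\partial_v$. As $\chi A\cong A$, it preserves $\per A$. By \eqref{adj}, $\chi B_v\cong B_v$. We write $\str$ for the supertrace on a graded vector space.

\begin{Prop}\label{serre} The category $\per A$ has a Serre functor $S$. For $X\in\per A$ there is a triangle
\begin{equation}\label{tri}
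\chi X\longrightarrow\bigoplus_v\partial_vX\otimes B_v\longrightarrow SX\longrightarrow\chi X[1],
\end{equation}
whose first map corresponds under \eqref{adj} to the identity of $\partial X$. Applying $\Hom^\bullet(X,-)$ gives a long exact sequence
\begin{equation}\label{les}
\Hom^i(X,\chi X)\stackrel{\partial}\longrightarrow\bigoplus_v\End^i(\partial_vX)\longrightarrow\Hom^{-i}(X,X)^*\longrightarrow\Hom^{i+1}(X,\chi X),
\end{equation}
in which the middle map sends $t$ to the form $f\mapsto\str(t\circ\partial f)$.
\end{Prop}
\begin{proof} Put $X^+=\bigoplus_v\Hom_k(L_v,X_v)$, a dg module quasi-isomorphic to $\bigoplus_v\partial_vX\otimes B_v$. For $Y\in\mathcal K$ we have $\Hom_A(Y,X^+)=\bigoplus_v\Hom_k(Y_v,X_v)$. The identity maps of the $X_v$ thus give an embedding $\chi X\to X^+$. Define $SX=X^+/\chi X$. It is perfect by Lemma \ref{res}, and \eqref{tri} is a triangle.

The form $\sum_v\str(u_vf_v)$ is a perfect pairing between the complexes $\bigoplus_v\Hom_k(Y_v,X_v)$ and $\bigoplus_v\Hom_k(X_v,Y_v)$. We compute the annihilator of $\Hom_A(X,Y)$. Testing on the maps $f$ which strictly lower the filtration shows that $u$ is filtered. The pairing then equals $\sum_h\str(u_hf_h)$. Conjugation by $\phi_h$ multiplies supertraces by $(-1)^{\nu(h)-\nu(\bar h)}$, so the remaining conditions are
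$$u_{\bar h}\phi_h=-(-1)^{\nu(h)-\nu(\bar h)}\phi_hu_h,\qquad u_h\eps_h=(1-\eps_h)u_h .$$
Thus the annihilator is $\Hom_A(Y,\chi X)$. As $Y$ is graded projective, we get a natural isomorphism $\Hom_A(Y,SX)\cong\Hom_A(X,Y)^*$. So $S$ is a right Serre functor, and \eqref{les} holds.

The opposite algebra is also graded skew-gentle. By duality $\per A$ has a left Serre functor too, and so $S$ is an equivalence (\cite[I.1]{RV}).
\end{proof}

\subsection{Boundary cycles} We now obtain the family (a).

\begin{Prop}\label{boundary} One has $SB_v\sim B_{\rho v}$. If the $\rho$-orbit of $v$ has length $n$, then $(B_v,\dots,B_{\rho^{n-1}v})$ is an exceptional cycle. Different orbits give orthogonal cycles.
\end{Prop}
\begin{proof} By \eqref{adj}, an isomorphism $\chi B_v\to B_v$ corresponds to a linear form on $\partial_vB_v$. It therefore factors through the first map of \eqref{tri} for $X=B_v$. So this map is a split monomorphism, and Lemma \ref{res} gives $SB_v\sim B_{\rho v}$. The other assertions follow from $\hom(B_v,B_w)=\dim\partial_wB_v=\delta_{w,v}+\delta_{w,\rho v}$.
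\end{proof}

In particular $B_v$ is indecomposable, by Theorem \ref{mouth}. Also $\dim\partial_{\rho v}SX=\dim\partial_vX$ for all $X$, by \eqref{adj}.

\subsection{Objects with non-zero boundary} The converse of Proposition \ref{boundary} is as follows.

\begin{Prop}\label{nonzero} Let $X$ lie in an exceptional $n$-cycle in $\per A$, with $\partial X\ne0$. Then $X\sim B_v$ for some $v$, or $\Sigma$ is small.
\end{Prop}
\begin{proof} By Section 3, $\Hom^\bullet(X,X)$ is spanned by the identity and an element $u$ with $u^2=0$, where $u=0$ for $n\ge2$.

{\bf Step 1.} Suppose that $\dim\partial X\ge2$. Choose homogeneous bases of the $\partial_vX$ in which $\partial u$ is strictly triangular. Let $t$ be the diagonal matrix with entries $1,\pm1,0,\dots,0$, the sign being chosen so that $\str t=0$. Then $\str(t\circ\partial u)=0$ as well. By \eqref{les}, $t=\partial f$ for some $f:X\to\chi X$.

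The endomorphism $(\chi f)f$ of $X$ has boundary $t^2$, so it is not nilpotent. Hence it is invertible, and so are $f$ and $t$. Thus $\chi X\cong X$ and $\dim\partial X=2$. Now \eqref{tri} reads
$$X\longrightarrow B_v[i]\oplus B_w[j]\longrightarrow SX\stackrel c\longrightarrow X[1].$$
If $c=0$, then $X\sim B_v$ or $X\sim B_w$, and we are done. Assume that $c\ne0$.

If $n=1$, then $\Hom(X,X[1-d])\ne0$. Since $1-d\ne d$, we get $d=1$. Then $c$ is invertible, which is absurd.

If $n\ge2$, then $n=2$ by \eqref{orbit}. The space $\Hom^\bullet(SX,X)$ is one-dimensional and $X\sim S^2X$. So $X[1]\cong S^2X$, and the triangle above is the Auslander--Reiten triangle ending at $SX$. By Theorem \ref{mouth}(2), $B_v$ and $B_w$ are exceptional and orthogonal, and $\per A$ is generated by an exceptional sequence of length $3$. The first fact says that $v,w,\rho v,\rho w$ are distinct, so $|M|\ge4$. By Lemma \ref{length}, $\Sigma$ is small, with $(s,|M|)=(0,4)$.

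{\bf Step 2.} From now on $\dim\partial X=1$, say $\partial_vX\ne0$. The middle map of \eqref{les} is then injective, as one sees by pairing with the identity. So $\hom(X,\chi X)=0$ if $n\ge2$.

If $n=1$, then $\Hom^\bullet(X,\chi X)$ is one-dimensional, in degree $1-d$. But
$$\Hom(X,\chi X[1-d])^*\cong\Hom(\chi X[1-d],X[d])\cong\Hom(X,\chi X[2d-1]).$$
This gives $3d=2$, which is impossible. Hence $n\ge2$.

{\bf Step 3.} Let $m$ be the length of the $\rho$-orbit of $v$, and put $Y_j=\chi^{j+1}S^jX$. We claim that $m\le3$ and $Y_m\sim X$.

Since $S^nX\sim X$, the number $m$ divides $n$. The autoequivalence $\chi$ commutes with $S$. Applying $(\chi S)^j$ to \eqref{tri} gives triangles
\begin{equation}\label{Y}
Y_j\longrightarrow B_{\rho^jv}[i_j]\longrightarrow Y_{j+1}\longrightarrow Y_j[1].
\end{equation}
Here $\hom(X,B_{\rho^jv})$ is $1$ if $m$ divides $j$, and $0$ otherwise. From $\hom(X,Y_0)=0$ we obtain
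$$\hom(X,Y_j)=1\quad(1\le j\le m),\qquad \hom(X,Y_{m+1})\in\{0,2\}.$$
If $m\ge3$, then $\hom(X,S^3X)=\hom(X,Y_3)=1$. By \eqref{orbit}, $n=m=3$, and the claim holds.

For $m\le2$ we first show that $\hom(X,Y_{m+1})=0$. If $m=2$, this follows from $Y_3=S^3X$ and \eqref{orbit}. If $m=1$, note that $\hom(X,\chi Y_1)=\hom(\chi X,X)=0$. Applying $\chi$ to \eqref{Y} for $j=1$ gives $\hom(X,S^2X)=1$. So $n=2$ and $Y_2\sim\chi X$, as required.

It follows from \eqref{Y} that there is a homogeneous morphism $f:X\to Y_m$ whose composite with $Y_m\to B_v[i_m]$ is non-zero. Thus $f$ induces a bijection between the one-dimensional spaces $\Hom^\bullet(Y_m,B_v)$ and $\Hom^\bullet(X,B_v)$. Write $Y_m=\Phi X$, where $\Phi=\chi^{m+1}S^m$. Since $\Phi B_v\sim B_v$, each $\Phi^if$ also induces a bijection on $\Hom^\bullet(-,B_v)$. The composite
$$X\longrightarrow\Phi X\longrightarrow\cdots\longrightarrow\Phi^{2n}X\sim X$$
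is therefore non-zero, and hence invertible. So $f$ is invertible, and the claim is proved.

{\bf Step 4.} The sequence $(B_{\rho v},\dots,B_{\rho^{m-1}v},X,\chi X)$ is exceptional. The triangulated subcategory it generates is stable under $\chi$ and contains $Y_m$. By \eqref{Y} it contains $Y_{m-1},\dots,Y_1=SX$, and then $B_v$. So it is stable under $S$, and equals $\per A$ by Lemma \ref{factor}(1).

By \eqref{parity}, $s\ge1$. As $|M|\ge m$, Lemma \ref{length} shows that $s=1$, $|M|=m$, and $\Sigma$ is a disc without punctures. The case $m=1$ would give $A=k\times k$. Hence $m$ is $2$ or $3$, and $\Sigma$ is small.
\end{proof}

\section{\bf Representations of tracks}

This section is linear algebra, without gradings.

\subsection{Tracks} A {\it track} consists of the following data:
\begin{itemize}
\item a finite set of sides with an involution $h\mapsto\bar h$;
\item for each side, a finite totally ordered set $\mathcal E_h$ of {\it ends}, not all empty;
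\item a fixed-point-free involution $a\mapsto a^*$ on the set of all ends, whose orbits are the {\it branches};
\item positive integer {\it weights} $n_a=n_{a^*}$, such that $N_h=\sum_{a\in\mathcal E_h}n_a$ satisfies $N_h=N_{\bar h}$.
\end{itemize}
A {\it representation} $V$ assigns to each side a vector space $V_h$ with a flag. The successive subquotients of the flag are spaces $U_a$ of dimension $n_a$, for $a\in\mathcal E_h$ in increasing order. In addition, $V$ has isomorphisms $\psi_a=\psi_{a^*}^{-1}:U_a\to U_{a^*}$, isomorphisms $\phi_h=\phi_{\bar h}^{-1}:V_h\to V_{\bar h}$ for ordinary $h$, and idempotents $\eps_h$ of $V_h$ for special $h$. A morphism is a family of flag-preserving maps $f_h$ commuting with all of these. We call $V$ a {\it brick} if $\End(V)=k$.

On a special side, a linear map $f$ is {\it even} if $f\eps_h=\eps_hf$, and {\it odd} if $f\eps_h=(1-\eps_h)f$. Each map is uniquely the sum of an even and an odd one. Let $p_h^+$ and $p_h^-$ be the ranks of $\eps_h$ and $1-\eps_h$, and put
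$$q(V)=\frac12\sum_{h\text{ special}}(p_h^+-p_h^-)^2 .$$

Let $V,W$ be representations of the same track with the same ranks $p_h^\pm$. Let $C$ be the space of flag-preserving families $(f_h:V_h\to W_h)$ which commute with the $\psi_a$. Put
$$T=\bigoplus_{\{h,\bar h\}\text{ ordinary}}\Hom_k(V_h,W_{\bar h})\ \oplus\bigoplus_{h\text{ special}}\Hom_k(V_h,W_h)^{\rm odd}.$$
Define $\delta:C\to T$ by the components $f_{\bar h}\phi_h-\phi_hf_h$ and $f_h^{\rm odd}$. Then $\Ker\delta=\Hom(V,W)$.

\begin{Lem}\label{euler} One has $\dim C-\dim T=q(V)$. In particular, if $V=W$ is a brick with $q(V)=1$, then $\delta$ is surjective.
\end{Lem}
\begin{proof} The flag-preserving maps on $h$ form a space of dimension $\frac12(N_h^2+\sum_{a\in\mathcal E_h}n_a^2)$. Each branch imposes $n_a^2$ independent conditions. So $\dim C=\frac12\sum_hN_h^2$. On the other hand,
$$\dim T=\frac12\sum_{h\text{ ordinary}}N_h^2+\sum_{h\text{ special}}2p_h^+p_h^-.\qedhere$$
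\end{proof}

A {\it twist} of $V$ is obtained by replacing every $\eps_h$ by $1-\eps_h$, and multiplying the $\phi_h$ and $\psi_a$ by arbitrary non-zero scalars, compatibly with inverses. We call $V$ {\it symmetric} if it is isomorphic to one of its twists; then $q(V)=0$. We call $V$ {\it good} if it is a brick, and either $q(V)=1$ or $V$ is symmetric.

\subsection{Standard representations} A track defines a graph $\Gamma$ with vertices $(h,i)$, for $1\le i\le N_h$. Distribute the vertices on $h$ among its ends in order, giving $n_a$ of them to $a$. Join the vertices of $a$ to those of $a^*$ in reverse order. Also join $(h,i)$ to $(\bar h,N_h+1-i)$, unless the two coincide. Then $\Gamma$ is a union of circles and intervals.

Choose a scalar $c\in k^*$ for each oriented edge, opposite orientations getting inverse scalars. Choose a tag $0$ or $1$ for each endpoint. The associated {\it standard} representation has the vertices as a basis, and its flags are spanned by initial segments. The maps $\psi_a$ and $\phi_h$ send $x$ to $cx'$ along the corresponding edge from $x$ to $x'$. For an edge from $x_{h,i}$ to $x_{h,j}$ on a special side, with $i<j$, put $\eps_hx_{h,i}=cx_{h,j}$ and $\eps_hx_{h,j}=x_{h,j}$. On an endpoint, $\eps_h$ acts as the tag.

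Suppose that $\Gamma$ is connected and oriented. Rescaling the basis shows that a standard representation depends, up to isomorphism, only on its {\it parameter}. For an interval this is the pair of tags, and then $q=1$. For a circle it is the product $\lambda$ of the scalars, and then $q=0$. We call the representation {\it admissible}, unless $\Gamma$ is a circle, all weights are even, and $\lambda=1$.

\subsection{Transversality} Fix a side $h$ which is either ordinary with $N_h>0$, or special with at least two ends. In the first case identify $V_h$ with $V_{\bar h}$ by $\phi_h$, so that this space carries two flags. Let $a$ be the first end of $h$ and $b$ the last end of $\bar h$; they are different. Put $F=U_a\subseteq V_h$. Let $\pi:V_h\to U_b$ be the projection, and $G$ its kernel. In the special case $F\subseteq G$, and we write $\eps=\eps_h$. Define
$$\theta:F\longrightarrow U_b,\qquad \theta=\begin{cases}\pi|_F,&h\text{ ordinary};\\ \pi\eps|_F,&h\text{ special}.\end{cases}$$
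Call $V$ {\it transverse} if $\theta$ is injective or surjective. A twist multiplies $\theta$ by a non-zero scalar. Standard representations are transverse: $\theta$ sends the first $\min(n_a,n_b)$ basis vectors to non-zero multiples of distinct basis vectors, and kills the others.

\begin{Lem}\label{transverse} A good representation is transverse.
\end{Lem}
\begin{proof} Call an endomorphism of $V_h$ {\it null} if it strictly lowers the flag, or both flags in the ordinary case. A null map, assumed even if $h$ is special, extends by zero to a nilpotent endomorphism of $V$. As $V$ is a brick, such a map vanishes.

Suppose that $V$ is not transverse. Choose $0\ne x\in\Ker\theta$. Choose a non-zero linear form on $U_b$ which vanishes on $\theta F$, and let $\xi$ be its composite with $\pi$. Then $x\in F\cap G$ and $\xi(F+G)=0$, so the map $u=x\otimes\xi$ is null and non-zero. If $h$ is ordinary, this is a contradiction.

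Let $h$ be special. Then also $\eps x\in G$ and $\xi\eps F=0$. Consider the even map
$$f=\eps x\otimes\xi\eps-(1-\eps)x\otimes\xi(1-\eps)=\eps x\otimes\xi-x\otimes\xi(1-\eps).$$
The second expression shows that $fV_h\subseteq G$, $fG\subseteq F$ and $fF=0$. So $f$ is null, and therefore zero. The two terms of the first expression then vanish separately. Their sum is the even part of $u$, so $u$ is odd.

If $q(V)=1$, then $t\mapsto\tr(ut_h)$ is a non-zero linear form on $T$. It vanishes on the image of $\delta$, because $\tr(ug)=0$ for every flag-preserving $g$. This contradicts Lemma \ref{euler}. If $V$ is symmetric, there is an odd flag-preserving automorphism $\sigma$ of $V_h$. Then $\sigma u$ is even, null and non-zero, again a contradiction.
\end{proof}

\subsection{Reduction} We keep the notation of Subsection 5.3.

\begin{Lem}\label{reduce} Assume that $b\ne a^*$. There is a new track with smaller $\sum_lN_l$, and a fully faithful functor $V\mapsto V'$ from transverse representations to representations of the new track, with the following properties.

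$(1)$ \ One has $q(V')=q(V)$, and twists of $V$ go to twists of $V'$.

$(2)$ \ The homeomorphism type of $\Gamma$ and the greatest common divisor of the weights are unchanged. Standard representations go to standard ones, with the same parameter if $\Gamma$ is connected.
\end{Lem}
\begin{proof} {\bf Case 1:} $n_a\le n_b$, so that $\theta$ is injective. Put $Q=U_b/\theta F$. Let $K=F$ if $h$ is ordinary, and $K=F+\eps F$ if $h$ is special. Replace $V_h$ by $V_h'=V_h/K$, with the induced flags and idempotent.

Injectivity of $\theta$ gives $G\cap K=0$ in the ordinary case, and $G\cap K=F$ in the special case. Hence $U_a$ disappears, $U_b$ becomes $Q$, and all other subquotients are unchanged. In particular $U_{a^*}$ and $U_{b^*}$ are unchanged, even if these ends lie on $h$ or $\bar h$.

Now refine the flag at $b^*$ by the subspace $\psi_b\theta F\subseteq U_{b^*}$. This splits $b^*$ into two ends $b_1^*<b_2^*$. Pair $a^*$ with $b_1^*$ by $\psi_b\theta\psi_{a^*}$. Pair $b$ with $b_2^*$ by the map induced by $\psi_b$, or delete these two ends if $Q=0$. This defines the new track and the functor. The weights $n_a,n_b$ have become $n_a,n_b-n_a$.

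We prove full faithfulness. Let $f':V'\to W'$ be a morphism. It induces maps on $U_{a^*}$ and $U_{b^*}$, which we transport by $\psi$ to maps $f_a$ on $U_a$ and $f_b$ on $U_b$. The conditions on the new branches say that $f_b\theta=\theta f_a$, and that $f_b$ and $f_h'$ induce the same map on $Q$.

In the ordinary case $\pi$ maps $K$ bijectively onto $\theta F$. In the special case it maps each of the two eigenspaces $K^+=\eps F$ and $K^-=(1-\eps)F$ of $K$ bijectively onto $\theta F$. Thus, respectively,
$$V_h=V_h'\times_QU_b,\qquad\text{or}\qquad V_h^\pm=(V_h')^\pm\times_QU_b ,$$
where $\pm$ denotes the eigenspaces of $\eps$. So there is a unique map $f_h$, even in the special case, which induces both $f_h'$ and $f_b$. It preserves $K$ and $G$. Each step of a flag on $V_h$ is the preimage of a step in $V_h'$, or the intersection of such a preimage with $G$. Hence $f_h$ preserves the flags. It induces $f_a$ on $F$, because $\theta$ is injective. On the remaining sides we keep the components of $f'$. This gives the unique lift of $f'$ to a morphism $V\to W$.

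{\bf Case 2:} $n_a>n_b$. Passing to dual spaces and reversing all orders exchanges this case with the preceding one. Explicitly, $V'_h$ is $G$ in the ordinary case and $G\cap\eps^{-1}G$ in the special case. The end $b$ disappears and $U_a$ becomes $\Ker\theta$. The end $a^*$ is split in two, and its second part is paired with $b^*$. Full faithfulness follows by duality.

In both cases put $r=\min(n_a,n_b)$. If $h$ is special, both $p_h^+$ and $p_h^-$ drop by $r$. A twist leaves all the subspaces used above unchanged, and only rescales $\theta$. This proves $(1)$.

In a standard representation, the construction deletes the first $r$ vertices of $h$ and the $r$ vertices of $\bar h$ joined to them. It replaces each of the corresponding paths of three edges from $a^*$ to $b^*$ by one edge, which carries the product of the three scalars. The flags are still spanned by initial segments, and the new branches reverse the order. This proves $(2)$.
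\end{proof}

\subsection{Good representations} We can now solve the matrix problem.

\begin{Prop}\label{tracks} $(1)$ \ If $V$ is a good representation, then $\Gamma$ is connected, and $V$ is isomorphic to an admissible standard representation.

$(2)$ \ Let $\Gamma$ be connected. Admissible standard representations are bricks, and there are no non-zero morphisms between two with different parameters. Every twist of one of them is isomorphic to one of them.
\end{Prop}
\begin{proof} We use induction on $\sum_lN_l$.

{\bf Case 1.} Some side $h$ as in Subsection 5.3 has $b\ne a^*$. All the representations in question are transverse. By Lemma \ref{reduce}, $V'$ is good if $V$ is. Also, every admissible standard representation of the new track comes, up to isomorphism, from one of the old track. Both assertions follow by induction and full faithfulness.

{\bf Case 2.} Some such side has $b=a^*$. For transverse $V$ the map $\theta$ is then bijective. Hence
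$$V_h=F\oplus G\quad(h\text{ ordinary}),\qquad V_h=F\oplus\eps F\oplus(G\cap\eps^{-1}G)\quad(h\text{ special}).$$
Let $t\in\End_k(F)$ commute with $\psi_b\theta$. Extend $t$ by $\eps x\mapsto\eps tx$ on $\eps F$, and by zero on the last summand and on all other sides. This is an endomorphism of $V$; in the special case note that $G=F\oplus(G\cap\eps^{-1}G)$.

If $V$ is a brick, the choice $t=1$ shows that there is no other branch. Moreover, the centralizer of $\psi_b\theta$ is $k$, so $n_a=1$. The same two conclusions hold if $\Gamma$ is connected, since each vertex of $a$ lies on a circle with two edges. For this track a transverse representation is standard, with parameter $\psi_b\theta\in k^*$ or its inverse, and both assertions are clear.

{\bf Case 3.} Every side with $N_h>0$ is special and has just one end. Then $V$ and $\Gamma$ split along the branches, so there is only one branch. A representation is a space $U$ with two idempotents $\eps,\eps'$. The graph $\Gamma$ is connected exactly when $\dim U\le2$. Put
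$$z=(\eps-\eps')^2,\qquad y=\eps\eps'-\eps'\eps .$$
Then $z$ is even and $y$ is odd for both idempotents, and $y^2=z^2-z$.

If $\dim U=1$, all representations are standard and $(2)$ is clear. If $\dim U=2$, the standard representation with parameter $\lambda$ is, for one of the two orientations,
$$\eps=\begin{pmatrix}0&0\\1&1\end{pmatrix},\qquad \eps'=\begin{pmatrix}1&\lambda\\0&0\end{pmatrix},\qquad\text{with } z=1-\lambda .$$
For $\lambda\ne0,1$ these matrices generate $M_2(k)$. The algebra generated by two idempotents, subject to $z=1-\lambda$, is spanned by $1,\eps,\eps',\eps\eps'$. So it is $M_2(k)$, and every representation with $z=1-\lambda$ is a sum of copies of the displayed one. Since twists do not change $z$, we get $(2)$.

Now let $V$ be good. Then $z$ is a scalar. If $q(V)=1$, the form $(t,t')\mapsto\tr(yt)-\tr(yt')$ on $T$ vanishes on the image of $\delta$. By Lemma \ref{euler}, $y=0$. So the idempotents commute, and the brick $V$ has $\dim U=1$.

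If $V$ is symmetric, some automorphism $\sigma$ of $U$ is odd for both idempotents. Then $\sigma y$ is an endomorphism of $V$, hence a scalar. If $y=0$, then $\dim U=1$ as before, and $\sigma$ cannot exist. Hence $y$ is invertible and $z\ne0,1$. So $V$ is the displayed representation with $\lambda=1-z$, which is admissible.
\end{proof}

\section{\bf Proof of Theorem \ref{main} and Corollary \ref{count}}

\subsection{The track of a complex} Let $X\in\mathcal K$ be non-zero and minimal, with $\partial X=0$. For $l<h$ in a chain, let $I_{lh}$ be the filtered complex $x\mapsto y$, with $x$ of degree $0$ at level $h$ and $y$ at level $l$. By the normal form of filtered complexes over a field (\cite{Ba}), the acyclic complex $X_v$ decomposes as
$$X_v\cong\bigoplus_{l<h}U_{lh}\otimes I_{lh},$$
for graded vector spaces $U_{lh}$ which are unique up to isomorphism. We fix such decompositions.

Define a track on $\Omega$ as follows. It has one branch joining $l$ and $h$, of weight $\dim U_{lh}$, whenever $U_{lh}\ne0$. The ends on $h$ are ordered by the position of the other side of the branch, counted counterclockwise from $h$. The spaces $V_h$, with $\phi_h$, $\eps_h$ and $\psi(u\otimes x)=u\otimes y$, form a representation $V(X)$. All its structure maps are homogeneous.

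Let $c(X)=\sum n_an_{a'}$, the sum being over the unordered pairs of branches which cross in a polygon. If $c(X)=0$, the graph $\Gamma$ is the normal system with the weights as its chord numbers. For the objects of Subsection 2.5, $V(X)$ is standard with the given parameter. Note also that $V(\chi X)$ is a twist of $V(X)$.

\begin{Lem}\label{hom} Let $X,Y$ be as above, with the same track and the same ranks $p_h^\pm$. Put $e=\dim\Hom(V(X),V(Y))$ and $q=q(V(X))$. Then $e\ge q$, and in $\mathcal K$
$$\hom(X,Y)=e+(e-q)+2c(X).$$
Every closed homogeneous map $X\to Y$ induces a morphism $V(X)\to V(Y)$, and every homogeneous morphism arises in this way.
\end{Lem}
\begin{proof} The complex of filtered maps $I_{lh}\to I_{l'h'}$ is spanned by some of the four matrix units. Checking these shows that its cohomology is one-dimensional in the following two cases, and zero otherwise:
\begin{itemize}
\item[(i)] $l'\le l<h'\le h$, with the class $x\mapsto x'$, $y\mapsto y'$;
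\item[(ii)] $l<l'\le h<h'$, with the class $x\mapsto y'$.
\end{itemize}
We read off the action on subquotients. For equal branches the class acts as the identity at both ends. For crossing branches there is one class in each direction, and it acts as zero. For branches sharing exactly one side there is one class. It goes from the later end on that side to the earlier one, and acts non-trivially on that side only.

Let $\mathcal F$ be the complex of families of filtered maps $X_v\to Y_v$. We have shown that $f\mapsto(f_h)$ is a surjection $H^*(\mathcal F)\to C$, with kernel of dimension $2c(X)$. Here $C$, $T$ and $\delta$ are as in Subsection 5.1. By Subsection 2.3 and minimality, there is an exact sequence of complexes
$$0\longrightarrow\Hom_A(X,Y)\longrightarrow\mathcal F\longrightarrow T\longrightarrow0,$$
in which $T$ has zero differential. The induced map $H^*(\mathcal F)\to T$ is the above surjection followed by $\delta$. Its kernel has dimension $e+2c(X)$. By Lemma \ref{euler} its cokernel has dimension $e-q$. The long exact sequence gives all the assertions.
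\end{proof}

Suppose that $V(X)$ and $V(Y)$ are isomorphic bricks. The graded space $\Hom(V(X),V(Y))$ is then one-dimensional, so it is spanned by a homogeneous isomorphism. By Lemma \ref{hom} we get
\begin{equation}\label{iso}
V(X)\cong V(Y)\ \Longleftrightarrow\ X\sim Y,\qquad\text{if $V(X)$ is a brick}.
\end{equation}

\subsection{Perfectness} We next decide which objects of Subsection 2.5 lie in $\per A$.

\begin{Lem}\label{perfect} An object $X$ attached to a connected normal system $\gamma$ is perfect if and only if $\gamma$ is not a circle around a puncture.
\end{Lem}
\begin{proof} A chord joining consecutive sides of a chain cuts off a corner; call it {\it short}. The circle around a puncture has one short chord at each corner at that puncture. Conversely, if $\gamma$ has a short chord at each of these corners, the ones nearest to the corners close up, and $\gamma$ is this circle.

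Suppose that $\gamma$ is not such a circle. We first remove the other chords. Let a chord have its ends $x$ on $h$ and $y$ on $l$, with $l<j<h$ for some side $j$. Take a shifted indecomposable projective module $P$ having a basis vector $z$ at level $j$. Let $\alpha:X\to P$ send $x$ to $z$, and let $\beta:P\to X$ send $z$ to $dx$, all other basis vectors going to zero. These maps strictly lower the filtration, so they are $A$-linear. Put $d'=d-\beta\alpha$ and $X'=(X,d')$. Then $\alpha\beta=\alpha d'=d'\beta=0$.

For suitable shifts $P_1,P_2$ of $P$, give $P_1\oplus X'\oplus P_2$ the differential with components
$$d',\qquad\beta:P_1\to X',\qquad\alpha:X'\to P_2,\qquad-1:P_1\to P_2.$$
This is an iterated extension of $P_1$, $X'$ and $P_2$. Cancelling the component $-1$ shows that it is isomorphic to $X$ in $\mathcal K$. So $X$ is perfect if $X'$ is. Repeating this, we may assume that $d$ involves only the short chords.

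Write $X=V\otimes_{\bar A}A$. The differential is now given by operators $d_\kappa$ on $V$, one for each corner $\kappa$ between consecutive sides of a chain. Suppose that $d_\kappa$ ends at the side $h$, and let $a\in\bar A$. Then $d_{\kappa'}ad_\kappa=0$ unless $d_{\kappa'}$ starts at $\bar h$, that is, unless $\kappa'$ is the next corner around the same point of $\Sigma$. Such a sequence of corners either stops at the boundary, or runs around a puncture and meets a corner with $d_\kappa=0$. So all long products vanish. Thus $X$ has a finite filtration by dg submodules whose subquotients are graded projective with zero differential. Hence $X$ is perfect.

Now let $\gamma$ be a circle around a puncture. We show that $X$ is acyclic. For a primitive idempotent $e\in\bar A$, the complex $Xe$ is the kernel of one of the surjections
$$F_hX_v\oplus F_{\bar h}X_w\longrightarrow V_{\bar h}\quad(h\in v,\ \bar h\in w\text{ ordinary}),\qquad F_hX_v\longrightarrow V_h^\pm\quad(h\in v\text{ special}).$$
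As all chords are short, $H^*(F_hX_v)$ has as a basis the points on $h$ whose chord goes to the next larger side. Of two glued points of $\gamma$, exactly one has this property. So the first map is a quasi-isomorphism. In the special case $N_h$ is $0$ or $2$, and for $N_h=2$ the point in question is $x_{h,1}$. It has non-zero components in both lines $V_h^\pm$, so the second map is a quasi-isomorphism too. Thus $X$ is acyclic. Being minimal and non-zero, it is not contractible, and hence not perfect.
\end{proof}

\subsection{Proof of Theorem \ref{main}} $(1)$ \ The family (a) is given by Proposition \ref{boundary}. Let $X$ be an object in (b) or (c). It is perfect by Lemma \ref{perfect}, and $SX\cong\chi X[1]$ by \eqref{tri}. The representation $V(X)$ is admissible standard, by the description of doubled loops in Subsection 2.5. By Proposition \ref{tracks}(2), $V(X)$ is a brick, and $V(\chi X)$ is isomorphic to an admissible standard representation.

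If $\gamma$ is an arc, then $q=1$, and Lemma \ref{hom} gives $\hom(X,X)=1$. As $S^2X\cong X[2]$, the pair $(X,\chi X)$ is an exceptional $2$-cycle. The ranks $p_h^\pm$ show that $V(\chi X)$ has the opposite tags at both ends. By \eqref{iso} this cycle is the one listed in (b).

If $\gamma$ is a loop, then $q=0$ and $\hom(X,X)=2$. By Serre duality $\hom(X,\chi X)=2$, so Lemma \ref{hom} gives a non-zero morphism $V(X)\to V(\chi X)$. The parameters therefore agree, and $\chi X\sim X$. These two minimal objects have the same graded spaces $V_h$, so $\chi X\cong X$. Thus $SX\cong X[1]$, and $X$ is an exceptional $1$-cycle.

The boundary $\partial X$ separates (a) from (b) and (c). Within (b) and (c), the object $X$ determines its track and $V(X)$, hence $\gamma$ and the parameter. So the cycles are pairwise inequivalent.

$(2)$ \ Let $X$ lie in an exceptional $n$-cycle. By Proposition \ref{nonzero} we may assume that $\partial X=0$ and that $X$ is minimal. Put $e=\dim\End(V(X))\ge1$ and $q=q(V(X))$. Lemma \ref{hom} gives
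$$e+(e-q)+2c(X)=\hom(X,X)\le2,\qquad e\ge q,$$
so $c(X)=0$. If $n\ge2$, it follows that $e=q=1$. If $n=1$, then $\chi X\sim SX\sim X$. So $V(X)$ is symmetric, $q=0$ and $e=1$. In both cases $V(X)$ is good. By Proposition \ref{tracks}(1), its graph is a connected normal system $\gamma$, and $V(X)$ is isomorphic to an admissible standard representation.

Suppose that $\gamma$ is closed, with parameter $\lambda$. We show that $\omega(\gamma)=0$. Extend the scalars to the rational function field $k(t)$. Multiply each $\psi_a$ and $\phi_h$ by $t$ raised to its degree. This does not change the isomorphism class of $V(X)$, as one sees by conjugating with the automorphisms $t^{\deg}$ of the graded spaces $V_h$. On a standard representation, the same operation multiplies the parameter by $t^{\omega(\gamma)}$. Proposition \ref{tracks}(2), over $k(t)$, gives $t^{\omega(\gamma)}\lambda=\lambda$, as required.

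By \eqref{iso}, $X$ is now a shift of an object of Subsection 2.5. By Lemma \ref{perfect}, $\gamma$ is an arc or a loop. Thus $X$ occurs in (b) or (c), and so does its cycle.

It remains to consider the mouth. Suppose that an object $E$ in the list is not at the mouth. By Theorem \ref{mouth} and Lemma \ref{length}, $n=2$ and $|M|-1+2s\le3$. So $s\le1$, there are no arcs, and we may take $E=B_v$ with $\rho v\ne v$. Let $Z=Z_1\oplus Z_2$ be the middle term in Theorem \ref{mouth}(2). It is an extension of $B_v$ by a shift of $B_{\rho v}$, and $\dim\partial_{\rho v}Z=\hom(Z,SE)=\hom(E,Z)=0$. By Lemma \ref{res}, $\dim\partial Z\le2$. Each $Z_i$ has a non-zero morphism to $B_v$, so $\dim\partial Z_i=1$. By \eqref{parity}, $s=1$. Then $|M|=2$, and $\Sigma$ is small by Lemma \ref{length}. This is a contradiction.

$(3)$ \ Here the polygons are glued along a tree. Adding a constant to $\nu$ on a chain does not change $A$, and adding one on an orbit $\{h,\bar h\}$ only shifts some projective modules. So we may assume that $\nu=0$.

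For $(s,|M|)=(0,4)$ or $(1,2)$, the algebra is given by a quiver of type $A_3$, possibly with a zero relation. For $(1,3)$ it is a path algebra of type $D_4$, or the commutative square, or the algebra with arrows $1\to3$, $2\to3$, $3\to4$ and radical square zero, or the opposite of the latter. These are iterated tilted algebras of types $A_3$ and $D_4$, respectively.

Their exceptional cycles are read off from the Auslander--Reiten quivers with \eqref{orbit} (see also \cite{GZ2}). In type $A_3$ the outer rows give one $4$-cycle, and the middle row gives one $2$-cycle. In type $D_4$ each of the three outer rows gives a $3$-cycle. The central row gives none, since $\dim\Hom(\tau X,X)=2$ there. \hfill$\square$

\subsection{Proof of Corollary \ref{count}} By Theorem \ref{main}, we have to decide when there are finitely many arcs. If $s\le1$ there are none. A disc with two orbifold points and no punctures has exactly one.

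In any other case, the doubled loop of an arc is not parallel to the boundary. So some simple closed curve meets it essentially. The powers of the Dehn twist about that curve produce infinitely many doubled loops (\cite[Proposition 3.2]{FM}), and hence infinitely many arcs. The last assertion follows, since gentle algebras have $s=0$. \hfill$\square$

\section{\bf Examples}

\begin{Ex} Let $A$ be given by two oriented $3$-cycles sharing one vertex, the relations being all paths of length two inside either cycle. This gentle algebra is used in \cite[Example 7.2]{GZ1} to show that a band complex at the mouth need not be an exceptional $1$-cycle.

Here $\Sigma$ is a disc with four free sides and two punctures. Its only loop surrounds both punctures. This loop has four chords, all of the same sign, so $\omega=\pm4$. Thus no band complex over $A$ is an exceptional $1$-cycle. The only exceptional cycle is the boundary cycle, of length $4$.
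\end{Ex}

\begin{Ex} Take a single chain of three special sides, with $\nu=0$. Then $A$ has vertices $i^\pm$ for $i=1,2,3$, an arrow from each $i^\pm$ to each $(i+1)^\pm$, and all commutativity relations. The surface is a disc with one free side and three orbifold points.

The arcs are indexed by their slopes in $\mathbb Q\cup\{\infty\}$. Every loop is either doubled or parallel to the boundary, and the latter loop has $\omega=\pm1$. Doubled loops always have $\omega=0$, since each chord type is traversed equally often in both directions. Over any field, the exceptional cycles are therefore the $1$-cycle $B_v$ and, for each slope, two $2$-cycles and a family of $1$-cycles indexed by $k\setminus\{0,1\}$.
\end{Ex}

\begin{thebibliography}{BMM}

\bibitem[Am]{Am} C. Amiot, Indecomposable objects in the derived category of a skew-gentle algebra using orbifolds, arXiv:2107.02646.

\bibitem[Ba]{Ba} S. A. Barannikov, The framed Morse complex and its invariants, Adv. Soviet Math. 21(1994), 93--115.

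\bibitem[BMM]{BMM} V. Bekkert, E. N. Marcos, H. A. Merklen, Indecomposables in derived categories of skewed-gentle algebras, Comm. Algebra 31(2003), 2615--2654.

\bibitem[Bod]{Bod} P. Bodin, Recollements for graded gentle algebras from spherical band objects, arXiv:2407.04374.

\bibitem[Bo]{Bo} A. I. Bondal, Representations of associative algebras and coherent sheaves, Math. USSR-Izv. 34(1990), 23--42.

\bibitem[Bon]{Bon} V. M. Bondarenko, Representations of bundles of semichained sets and their applications, St. Petersburg Math. J. 3(1992), 973--996.

\bibitem[BPP]{BPP} N. Broomhead, D. Pauksztello, D. Ploog, Discrete derived categories I: homomorphisms, autoequivalences and t-structures, Math. Z. 285(2017), 39--89.

\bibitem[BD]{BD} I. Burban, Yu. Drozd, On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems, arXiv:1706.08358.

\bibitem[FM]{FM} B. Farb, D. Margalit, A primer on mapping class groups, Princeton Math. Ser. 49, Princeton University Press, 2012.

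\bibitem[GLW]{GLW} C. Geiss, D. Labardini-Fragoso, J. Wilson, Laminations of punctured surfaces as $\tau$-regular irreducible components, arXiv:2308.00792.

\bibitem[GP]{GP} C. Geiss, J. A. de la Pe\~na, Auslander--Reiten components for clans, Bol. Soc. Mat. Mexicana 5(1999), 307--326.

\bibitem[GZ1]{GZ1} P. Guo, P. Zhang, Exceptional cycles for perfect complexes over gentle algebras, arXiv:1904.04599.

\bibitem[GZ2]{GZ2} P. Guo, P. Zhang, Exceptional cycles in the bounded derived categories of quivers, Acta Math. Sinica (English Series) 36(2020).

\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov, M. Kontsevich, Flat surfaces and stability structures, Publ. Math. IH\'ES 126(2017), 247--318.

\bibitem[LSV]{LSV} D. Labardini-Fragoso, S. Schroll, Y. Valdivieso, Derived categories of skew-gentle algebras and orbifolds, Glasg. Math. J. 64(2022), 649--674.

\bibitem[O]{O} S. Opper, On auto-equivalences and complete derived invariants of gentle algebras, arXiv:1904.04859.

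\bibitem[OPS]{OPS} S. Opper, P.-G. Plamondon, S. Schroll, A geometric model for the derived category of gentle algebras, arXiv:1801.09659.

\bibitem[QZZ]{QZZ} Y. Qiu, C. Zhang, Y. Zhou, Two geometric models for graded skew-gentle algebras, arXiv:2212.10369.

\bibitem[Ra]{Ra} G. Rauzy, \'Echanges d'intervalles et transformations induites, Acta Arith. 34(1979), 315--328.

\bibitem[RV]{RV} I. Reiten, M. Van den Bergh, Noetherian hereditary abelian categories satisfying Serre duality, J. Amer. Math. Soc. 15(2002), 295--366.

\end{thebibliography}
\end{document}
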